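\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\newcommand{\Defn}[1]{\textbf{\boldmath #1}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
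\newtheorem{consequence}[proposition]{Consequence}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\setenumerate[1]{label={\rm(\alph*)}}

\begin{document}

\title[Representations of $K(E_n)$ of spin at most $3/2$]{Representations of spin at most $3/2$ of maximal compact subalgebras of Kac--Moody algebras and Temperley--Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be the maximal compact subalgebra of a simply laced split real Kac--Moody algebra. We study the $\kk$-modules on which the Berman generators have eigenvalues of absolute value at most $3/2$, the bound obeyed by the fermions of supergravity. The double-valued ones are precisely the modules of the tensor product of a Clifford algebra and a generalized Temperley--Lieb algebra. We deduce a complete classification of the irreducible modules of spin at most $3/2$ in type $E_n$ for all $n\ge10$. There are nine for $E_{10}$ and twenty-two for $E_{11}$, and all of them arise from the known constructions. For each $n\ge12$ the classification contains new finite-dimensional modules, which are not subquotients of any tensor product of the higher spin representations of Kleinschmidt and Nicolai.
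\end{abstract}

\maketitle

\section{Introduction}

In \cite{DKN} and \cite{dBHP} the fermions of eleven-dimensional supergravity were found to carry two finite-dimensional representations of the maximal compact subalgebra $\kk(E_{10})$: a Dirac spinor of dimension $32$ and a vector-spinor of dimension $320$. The former was extended to arbitrary symmetrizable types in \cite{HKL}. Kleinschmidt and Nicolai \cite{KN} found two further representations by means of an ansatz on spaces of the form $\Sym^s\hh\otimes S$, where $\hh$ is the reflection representation of the Weyl group and $S$ is a spinor module. The cases $s=0,1,2,3$ are the four elementary representations discussed in \cite{KNV} and \cite{LK24}. Lautenbacher and K\"ohl \cite{LK18} explained the cases $s\le2$ by showing that $E\otimes S$ is a $\kk$-module for every Weyl group module $E$ in which the parabolic subgroups of type $A_2$ have no sign component.

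All of these results are constructions. Since $\kk$ has no triangular decomposition, highest weight theory is not available (see \cite[Section~2.2]{KNV}), and it has remained open whether the resulting list is complete, even among the modules that resemble supergravity fermions. The purpose of this article is to settle this question for modules of \Defn{spin at most $3/2$}. By this we mean modules, of any dimension, on which the Berman generators $X_i$ are diagonalizable with eigenvalues in $\{0,\pm\frac{\ii}{2},\pm\ii,\pm\frac{3\ii}{2}\}$. In type $E_n$ the generators of the subdiagram $A_{n-1}$ are rotations in coordinate planes, so that this is the usual bound on helicities. It is satisfied by $\Sym^s\hh\otimes S$ for $s\le2$, although for $s=2$ this module is traditionally labelled by $5/2$.

For arbitrary simply laced diagrams we prove the following.

\begin{mainthm}\label{thmA}
Let $\Pi$ be an irreducible simply laced diagram with at least two vertices. Let $\TL(\Pi)=\langle e_i\rangle$ be its Temperley--Lieb algebra with loop value $2$ and let $\Cl(\Pi)=\langle\Gamma_i\rangle$ be its Clifford algebra.
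\begin{enumerate}
\item The assignment $X_i\mapsto(\frac12-e_i)\otimes\Gamma_i$ induces an isomorphism
\[
U(\kk(\Pi))\big/\big\langle(X_i^2+\tfrac14)(X_i^2+\tfrac94)\mid i\in I\big\rangle\;\cong\;\TL(\Pi)\otimes\Cl(\Pi).
\]
\item All cyclic $\kk(\Pi)$-modules of spin at most $3/2$ are finite-dimensional if and only if $\Pi$ is of type $A_n$, $D_n$ or $E_n$, where $n$ is arbitrary. For $n\ge9$ the Lie algebra $\kk(E_n)$ has no faithful module of spin at most $3/2$.
\end{enumerate}
\end{mainthm}

Part (a) contains the converse of the theorem of \cite{LK18}. It makes the work of Fan \cite{Fan97} and Graham \cite{Graham} on $\TL(E_n)$ available, which leads to our main result.

\begin{mainthm}\label{thmB}
Let $n\ge10$. Up to isomorphism, $\kk(E_n)$ has exactly $\frac n2+4$ irreducible modules of spin at most $3/2$ if $n$ is even, and exactly $n+11$ if $n$ is odd. These are
\begin{enumerate}
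\item the irreducible constituents of the tensor products of at most three spinor modules, including the trivial module, and
\item the modules $L_k\otimes S$, where $S$ is a spinor module and $1\le k\le\lfloor\frac n2\rfloor-3$.
\end{enumerate}
Here $L_1=\hh$, $L_2=\Sym^2_0\hh$ is the trace-free symmetric square, and $L_3,L_4,\dots$ are the simple $\TL(E_n)$-modules of Proposition~\ref{simples}. In particular, the nine modules of $\kk(E_{10})$ have dimensions
\[
1,\quad 32,\quad 320,\quad 496,\quad 527,\quad 1728,\quad 4960,\quad 5952,\quad 10880.
\]
The twenty-two modules of $\kk(E_{11})$ are two self-dual ones of dimensions $1$ and $1023$, and ten pairs of mutually dual ones of dimensions
\[
32,\quad 352,\quad 496,\quad 528,\quad 2080,\quad 4960,\quad 5984,\quad 10912,\quad 15840,\quad 16864.
\]
\end{mainthm}

Thus for $E_{10}$ and $E_{11}$, the two diagrams of interest in physics, the known constructions are exhaustive in this range. They cease to be so immediately afterwards.

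\begin{mainthm}\label{thmC}
Let $n\ge12$ and $3\le k\le\lfloor\frac n2\rfloor-3$. Then the finite-dimensional irreducible $\kk(E_n)$-module $L_k\otimes S$ is not a subquotient of any tensor product of the four elementary representations and their duals.
\end{mainthm}

In fact we show that the action of the Weyl group on these modules does not agree with a rational representation of $\SO(\hh)$ on any subgroup of finite index. We do not classify modules of spin greater than $3/2$, and we do not compute the dimensions of the modules in Theorem~\ref{thmC}.

\medskip
Sections~\ref{sec:conv}, \ref{sec:k} and \ref{sec:tl} fix notation and state the results that we quote. In Section~\ref{sec:split} we split off the Clifford algebra from an arbitrary double-valued module, and Section~\ref{sec:A} contains the proof of Theorem~\ref{thmA}. Sections~\ref{sec:simple} and \ref{sec:spinors} produce the two families of Theorem~\ref{thmB}, and in Section~\ref{sec:B} we show that there are no others. Theorem~\ref{thmC} is proved in Section~\ref{sec:C}.

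\part{Basics}

\section{Conventions}\label{sec:conv}

\begin{notation}
All algebras, modules and algebraic groups are complex, and $\ii=\sqrt{-1}$. We write $\{a,b\}:=ab+ba$.
\end{notation}

\begin{notation}
Throughout, $\Pi$ is a finite irreducible simply laced diagram with vertex set $I$, where $|I|\ge2$. We write $i\sim j$ if $i$ and $j$ are joined by an edge, and $i\perp j$ if they are distinct and not joined. A subset of $I$ is \Defn{independent} if it contains no edge. The Weyl group $W=\langle s_i\mid i\in I\rangle$ acts on the space $\hh$ with basis $(\alpha_i)_{i\in I}$ and preserves the bilinear form given by the Cartan matrix.
\end{notation}

\begin{notation}
For $n\ge6$ the diagram $E_n$ consists of the path $1,2,\dots,n-1$ and a vertex $0$ joined to $3$. For $m\le n$ the vertices $0,\dots,m-1$ form a subdiagram $E_m$. The Cartan matrix of $E_n$ has determinant $9-n$.
\end{notation}

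\section{Maximal compact subalgebras and spinor modules}\label{sec:k}

In this section we recall the Lie algebra $\kk$ and its generalized spin representations.

\begin{definition}
Let $\kk=\kk(\Pi)$ be the complexification of the fixed subalgebra of the Cartan--Chevalley involution of the split real Kac--Moody algebra of type $\Pi$. By \cite{Berman} (see also \cite{HKL}) it is presented by the \Defn{Berman generators} $X_i$, $i\in I$, and the relations
\begin{equation}\label{berman}
[X_i,[X_i,X_j]]=-X_j\quad(i\sim j),\qquad[X_i,X_j]=0\quad(i\perp j).
\end{equation}
A $\kk$-module is \Defn{integrable} if each $X_i$ is diagonalizable with eigenvalues in $\frac{\ii}{2}\ZZ$. Its \Defn{spin} is the supremum of the absolute values of these eigenvalues.
\end{definition}

\begin{remark}\label{so3}
For $i\sim j$ the elements $X_i$, $X_j$, $[X_i,X_j]$ are standard generators of $\so_3$. Hence every finite-dimensional module is integrable, all $X_i$ have the same spectrum on it, and this spectrum is symmetric about $0$. Consequently, the spin is additive under tensor products of non-zero finite-dimensional modules. By \eqref{berman} the Lie algebra $\kk$ is perfect, and if one $X_i$ annihilates a module, then so does $\kk$.
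\end{remark}

\begin{definition}
The \Defn{Clifford algebra} $\Cl(\Pi)$ has generators $\Gamma_i$, $i\in I$, and relations
\[
\Gamma_i^2=-1,\qquad\Gamma_i\Gamma_j=-\Gamma_j\Gamma_i\quad(i\sim j),\qquad\Gamma_i\Gamma_j=\Gamma_j\Gamma_i\quad(i\perp j).
\]
The assignment $X_i\mapsto\frac12\Gamma_i$ defines a Lie homomorphism $\kk\to\Cl(\Pi)$, whose image we denote by $\sss$. A \Defn{spinor module} is a simple $\Cl(\Pi)$-module, regarded as a $\kk$-module. The dual of a spinor module is again a spinor module.
\end{definition}

\begin{remark}\label{clifford}
The algebra $\Cl(\Pi)$ is a twisted group algebra of $(\ZZ/2\ZZ)^I$ whose commutator form is the Cartan matrix modulo $2$. For $\Pi=E_n$ this form is non-degenerate if $n$ is even and, therefore, has a one-dimensional radical if $n$ is odd. So there is one spinor module for even $n$ and there are two for odd $n$. They have dimension $N:=2^{\lfloor n/2\rfloor}$.
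\end{remark}

\begin{theorem}[{Horn--K\"ohl, \cite[Appendix]{HKL}}]\label{bott}
Let $\Pi=E_n$ with $n\ge8$. Then $\sss$ is isomorphic to
\[
\so_N\text{ or }\spp_N\ \ (n\text{ even}),\qquad
\sll_N\ \ (n\equiv3\bmod4),\qquad
\so_N\oplus\so_N\text{ or }\spp_N\oplus\spp_N\ \ (n\equiv1\bmod4),
\]
where $N$ is the dimension of the natural module. For $n=10$ one has $\sss\cong\so_{32}$.
\end{theorem}

For $n\ge10$ a comparison of dimensions shows that the spinor modules are the natural modules of the simple summands of $\sss$ and their duals.

\section{Temperley--Lieb algebras}\label{sec:tl}

In this section we collect the facts on Temperley--Lieb algebras that we need.

\begin{definition}
The \Defn{Temperley--Lieb algebra} $\TL(\Pi)$ has generators $e_i$, $i\in I$, and relations
\[
e_i^2=2e_i,\qquad e_ie_je_i=e_i\quad(i\sim j),\qquad e_ie_j=e_je_i\quad(i\perp j).
\]
For an independent set $J$ let $e_J:=\prod_{j\in J}e_j$. Let $\mathcal I_k$ be the two-sided ideal generated by all $e_J$ with $|J|=k$.
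\end{definition}

\begin{observation}\label{sign}
With $s_i=1-e_i$ one has
\[
e_ie_je_i-e_i=1-s_i-s_j+s_is_j+s_js_i-s_is_js_i.
\]
Hence the $\TL(\Pi)$-modules are the $W$-modules in which no subgroup $\langle s_i,s_j\rangle$, $i\sim j$, has a sign component.
\end{observation}

\begin{theorem}[\cite{Fan96}, \cite{Graham}, \cite{Ste96}]\label{finite}
The algebra $\TL(\Pi)$ has a basis of monomials indexed by the fully commutative elements of $W$. It is finite-dimensional if and only if $\Pi$ is of type $A_n$, $D_n$ or $E_n$ for some $n$.
\end{theorem}

\begin{definition}
Two independent sets are \Defn{neighbours} if they have the form $K\cup\{i\}$ and $K\cup\{j\}$ with $i\sim j$. \Defn{Equivalence} of independent sets is the equivalence relation generated by being neighbours.
\end{definition}

\begin{theorem}[Fan \cite{Fan97}]\label{fan}
Let $\Pi=E_n$ and $T=\TL(\Pi)$.
\begin{enumerate}
\item The sets $J_k:=\{n-1,n-3,\dots,n-2k+1\}$, $0\le k\le\lceil\frac n2\rceil$, together with the set $\{n-1,n-3,\dots,4,0\}$ if $n$ is odd, represent each equivalence class of independent sets exactly once.
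\item If $J$ is independent and $|J|=k$, then $e_J\notin\mathcal I_{k+1}$ and $e_JTe_J\subseteq\CC e_J+\mathcal I_{k+1}$.
\item If $J$ and $J'$ are inequivalent independent sets of size $k$, then $e_{J'}Te_J\subseteq\mathcal I_{k+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is \cite[Lemma~8.1.2]{Fan97}, restated as \cite[Proposition~3.7]{Green}. Parts (b) and (c) translate the cell structure of the monomial basis, which is summarized in \cite[Propositions~4.2 and 4.4]{Green}, as follows. A product of basis elements is a non-zero multiple of a basis element. The ideal $\mathcal I_k$ is spanned by the basis elements of $\mathbf a$-value at least $k$, and $e_J$ has $\mathbf a$-value $|J|$. A monomial in $e_{J'}Te_J$ of $\mathbf a$-value $k$ lies in the right cell of $e_{J'}$ and in the left cell of $e_J$. For $J=J'$ these two cells meet in $e_J$ only. For inequivalent $J$ and $J'$ they lie in distinct two-sided cells, because the two-sided cells correspond bijectively to the equivalence classes \cite[Theorems~4.5.1 and 5.6.1]{Fan97}.
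\end{proof}

\part{Simply laced diagrams}

\section{Splitting off the Clifford algebra}\label{sec:split}

In this section we show that every double-valued integrable module has the product form that is used as an ansatz in \cite{KN} and \cite[Section~3.1]{KNV}. There is a similar tensor decomposition for Hecke--Clifford algebras, cf.\ \cite{Wang}.

On an integrable module we define $\exp(tX_i)$ eigenspace by eigenspace, and we put $\gamma_i:=\exp(\pi X_i)$. The following lemma is the module version of relations that hold in the spin-extended Weyl group of \cite{GHKW}.

\begin{lemma}\label{gamma}
On an integrable module the following hold.
\begin{enumerate}
\item One has $\gamma_iX_j=-X_j\gamma_i$ if $i\sim j$, and $\gamma_iX_j=X_j\gamma_i$ otherwise.
\item The operator $\gamma_i^2$ has square $1$, commutes with $\kk$ and does not depend on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
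Let $i\sim j$. By \eqref{berman} the element $X_j$ is a sum of eigenvectors of $\operatorname{ad}X_i$ for the eigenvalues $\ii$ and $-\ii$. It therefore shifts the eigenvalues of $X_i$ by $\pm\ii$, which implies (a). Hence $\gamma_i^2$ commutes with $\kk$, and $\gamma_i^4=1$ by integrability. Moreover, (a) yields $\gamma_i\gamma_j\gamma_i^{-1}=\gamma_j^{-1}$ and $\gamma_j\gamma_i^{-1}\gamma_j^{-1}=\gamma_i$. Thus $\gamma_i\gamma_j\gamma_i^{-1}\gamma_j^{-1}$ equals both $\gamma_j^{-2}$ and $\gamma_i^2$. Since $\Pi$ is connected, (b) follows.
\end{proof}

\begin{definition}
An integrable module is \Defn{bosonic} if $\gamma_i^2=1$ and \Defn{fermionic} if $\gamma_i^2=-1$. By Lemma~\ref{gamma}, each integrable module is the direct sum of a bosonic and a fermionic one.
\end{definition}

\begin{proposition}\label{split}
Let $V$ be a vector space. The formula $X_i=\tau_i\Gamma_i$ defines a bijection between the fermionic $\kk$-module structures on $V$ and the following data: an action of $\Cl(\Pi)$ on $V$, and diagonalizable $\Cl(\Pi)$-linear operators $\tau_i$ with eigenvalues in $\frac12+2\ZZ$ that satisfy
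\begin{equation}\label{tau}
\{\tau_i,\{\tau_i,\tau_j\}\}=\tau_j\quad(i\sim j),\qquad\tau_i\tau_j=\tau_j\tau_i\quad(i\perp j).
\end{equation}
Under this bijection $\Gamma_i$ acts as $\gamma_i$.
\end{proposition}

\begin{proof}
Let $V$ be fermionic. By Lemma~\ref{gamma} the operators $\Gamma_i:=\gamma_i$ satisfy the relations of $\Cl(\Pi)$. Conjugation by $\Gamma_j$ multiplies $X_i$ and $\Gamma_i$ by the same sign, so that $\tau_i:=X_i\Gamma_i^{-1}$ is $\Cl(\Pi)$-linear. For $x\in\frac12+2\ZZ$ the operator $\Gamma_i$ equals $\pm\ii$ on the eigenspace of $X_i$ for $\pm\ii x$, and so $\tau_i$ equals $x$ there.

Conversely, suppose that the $\tau_i$ are diagonalizable and $\Cl(\Pi)$-linear with eigenvalues in $\frac12+2\ZZ$. Then $X_i:=\tau_i\Gamma_i$ is diagonalizable, and $\exp(\pi X_i)=\cos(\pi\tau_i)+\sin(\pi\tau_i)\Gamma_i=\Gamma_i$.

It remains to compare the relations. For $i\perp j$ one has $[X_i,X_j]=[\tau_i,\tau_j]\Gamma_i\Gamma_j$. For $i\sim j$ one has
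\[
[X_i,X_j]=\{\tau_i,\tau_j\}\Gamma_i\Gamma_j,\qquad[X_i,[X_i,X_j]]=-\{\tau_i,\{\tau_i,\tau_j\}\}\Gamma_j.
\]
Hence \eqref{berman} is equivalent to \eqref{tau}.
\end{proof}

\begin{notation}
Let $F$ be the free group on symbols $r_i$, $i\in I$. It maps onto $W$ via $r_i\mapsto s_i$, and it acts on each integrable module via $r_i\mapsto\exp(\frac\pi2X_i)$. In the situation of Proposition~\ref{split}, the element $r_i$ acts on the eigenspace of $\tau_i$ for $\frac12+2m$ as
\begin{equation}\label{ri}
(-1)^m\,\frac{1+\Gamma_i}{\sqrt2}.
\end{equation}
\end{notation}

The next lemma is due to Damour and Hillmann \cite{DH} for $E_{10}$ and to Ghatei, Horn, K\"ohl and Wei\ss{} \cite{GHKW} in general. We include a short proof.

\begin{lemma}\label{finiteimage}
The group $F$ acts with finite image on each spinor module.
\end{lemma}

\begin{proof}
By \eqref{ri}, conjugation by $r_i$ maps $\Gamma_j$ to $\Gamma_i\Gamma_j$ if $i\sim j$ and fixes it otherwise. So $F$ normalizes the finite group generated by the $\Gamma_j$, and by Schur's lemma a subgroup of finite index acts by scalars. As $\Gamma_i$ is conjugate to $-\Gamma_i$, each $r_i$ has determinant $1$. The scalars are thus roots of unity of bounded order.
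\end{proof}

\section{Modules of spin at most $3/2$}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(a) The modules of the algebra on the left-hand side are the fermionic modules of spin at most $3/2$. In Proposition~\ref{split} they are characterized by the condition that the eigenvalues of $\tau_i$ lie in $\{\frac12,-\frac32\}$. For $e_i:=\frac12-\tau_i$ this means that $e_i^2=2e_i$. Assuming this, each operator $Y$ satisfies
\[
\{\tau_i,\{\tau_i,Y\}\}=Y-2\{e_i,Y\}+\{e_i,\{e_i,Y\}\}=Y+2e_iYe_i.
\]
The first relation in \eqref{tau} therefore says that $0=e_i\tau_je_i=e_i-e_ie_je_i$, and the second one that $e_i$ and $e_j$ commute. On these modules $\Gamma_i$ and $e_i$ are given by fixed polynomials in $X_i$. Applying the above to the regular modules of the two algebras, we obtain mutually inverse homomorphisms.

(b) If $\Pi$ is not of one of the listed types, then $\TL(\Pi)\otimes\Cl(\Pi)$ is a cyclic module of infinite dimension by Theorem~\ref{finite}. Otherwise, all finitely generated fermionic modules of spin at most $3/2$ are finite-dimensional. Let $V$ be bosonic of spin at most $1$ and generated by $v$, and let $S$ be a spinor module. Then $V\otimes S$ is fermionic of spin at most $3/2$ and generated by $v\otimes S$. Hence $V$ is finite-dimensional as well.

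In particular, the quotient of $U(\kk(E_n))$ by the two-sided ideal generated by the elements
\[
X_i(X_i^2+1)(X_i^2+\tfrac14)(X_i^2+\tfrac94),\qquad i\in I,
\]
is finite-dimensional. Every module of spin at most $3/2$ factors through it, whereas $\kk(E_n)$ has infinite dimension for $n\ge9$.
\end{proof}

\begin{consequence}\label{fermions}
The irreducible fermionic modules of spin at most $3/2$ are the modules $L\otimes S$, where $L$ is a simple $\TL(\Pi)$-module and $S$ is a spinor module. The module determines $L$ and $S$ up to isomorphism. The element $r_i$ acts on it as $s_i\otimes r_i$. Its spin is $1/2$ if $W$ acts trivially on $L$, and $3/2$ otherwise.
\end{consequence}

\begin{proof}
Use Theorem~\ref{thmA}(a), the semisimplicity of $\Cl(\Pi)$, and \eqref{ri}.
\end{proof}

\part{The $E_n$ series}

From now on let $\Pi=E_n$ with $n\ge10$, and let $T=\TL(E_n)$. The form on $\hh$ is non-degenerate and indefinite over the reals. By \cite{BdlH} the group $W$ is therefore Zariski dense in $\OO(\hh)$. Hence the Zariski closure of each subgroup of finite index in $W$ contains $\SO(\hh)$.

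\section{Simple Temperley--Lieb modules}\label{sec:simple}

\begin{definition}
The \Defn{level} of a non-zero $T$-module $L$ is the largest size of an independent set $J$ with $e_JL\ne0$.
\end{definition}

\begin{proposition}\label{simples}
For each independent set $J$ there is a unique simple $T$-module $L_J$ of level $|J|$ with $e_JL_J\ne0$. The map $J\mapsto L_J$ induces a bijection from the equivalence classes of independent sets to the isomorphism classes of simple $T$-modules. We write $L_k:=L_{J_k}$.
\end{proposition}

\begin{proof}
Let $k=|J|$ and $\overline T=T/\mathcal I_{k+1}$. By Theorem~\ref{fan}(b) the image $p$ of $2^{-k}e_J$ is a non-zero idempotent with $p\overline Tp=\CC p$. So there is exactly one simple $\overline T$-module that is not annihilated by $p$. This is $L_J$, and by the definition of the level every simple module arises in this way.

If $J=K\cup\{i\}$ and $J'=K\cup\{j\}$ are neighbours, then $e_ie_{J'}e_i=e_J$. Hence $L_J\cong L_{J'}$ for equivalent sets. If $J$ and $J'$ are inequivalent and of the same size, then $e_{J'}L_J=e_{J'}Te_JL_J=0$ by Theorem~\ref{fan}(c).
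\end{proof}

\begin{lemma}\label{small}
One has $L_0\cong\CC$, $L_1\cong\hh$ and $L_2\cong\Sym^2_0\hh$.
\end{lemma}

\begin{proof}
These $W$-modules are irreducible by Zariski density. For $i\sim j$ the restriction of $\hh$ to $\langle s_i,s_j\rangle$ is the sum of the two-dimensional irreducible module and trivial modules. So neither $\hh$ nor $\Sym^2\hh$ has a sign component, and Observation~\ref{sign} applies. The element $e_J$ acts as $2^{|J|}$ times the projection onto the vectors that are odd with respect to each $s_j$, $j\in J$. As the roots $\alpha_j$, $j\in J$, are pairwise orthogonal, the three modules have levels $0$, $1$ and $2$. By Theorem~\ref{fan}(a) there is only one equivalence class of each of these sizes.
\end{proof}

\begin{lemma}\label{restrict}
Let $1\le k\le\lfloor\frac n2\rfloor-3$. Then the restriction of $L_k$ to $\TL(E_{10})$ has a composition factor of level $1$ or $2$. In particular, $W$ acts on $L_k$ with infinite image, and so does $F$ on $L_k\otimes S$ for each spinor module $S$.
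\end{lemma}

\begin{proof}
For $k=1$ this is clear from Lemma~\ref{small}. Let $k\ge2$ and $J:=J_{k-2}$. Each element of $J$ is at least $n-2k+5\ge11$, so that no vertex of $J$ is joined to the subdiagram $E_{10}$. Thus $L':=e_JL_k$ is a $\TL(E_{10})$-submodule of $L_k$.

Let $K$ be an independent subset of $E_{10}$. If $|K|=3$, then $e_KL'=e_{J\cup K}L_k=0$. If $|K|=2$, then $J\cup K$ is equivalent to $J_k$ by Theorem~\ref{fan}(a), and so $e_KL'\ne0$. Since $e_K$ is a multiple of an idempotent, some composition factor of $L'$ has level $2$.

The remaining assertions follow from Lemma~\ref{small}, applied to $E_{10}$, and Consequence~\ref{fermions}.
\end{proof}

\section{Tensor products of spinor modules}\label{sec:spinors}

An \Defn{$\sss$-module} is a finite-dimensional $\kk$-module that factors through $\kk\to\sss$.

\begin{lemma}\label{smodules}
Let $0\le d\le3$. The irreducible $\sss$-modules of spin $d/2$ are parametrized by the partitions of $d$ if $n$ is even, and by the ordered pairs of partitions of total size $d$ if $n$ is odd. Each of them occurs in a tensor product of $d$ spinor modules. In particular, $F$ acts on each of them with finite image.
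\end{lemma}

\begin{proof}
We use Theorem~\ref{bott}. Put $r:=N/2\ge16$. On each spinor module $X_1$ has the eigenvalues $\pm\frac{\ii}{2}$, both with multiplicity $r$. This determines the dominant conjugate of $-\ii X_1$, up to a diagram automorphism in the orthogonal case. The spin of an irreducible module is the value of its highest weight $\lambda$ on this element.

For $\spp_N$ the spin is $\frac12(\lambda_1+\dots+\lambda_r)$. For $\so_N$ it is $\frac12(\lambda_1+\dots+\lambda_{r-1}\pm\lambda_r)$, which is at least $7/2$ unless $\lambda_r=0$. In both cases the spin equals $d/2$ if and only if $\lambda$ is a partition of $d$. The module then occurs in the $d$-th tensor power of the natural module.

For $\sll_N$ and $\lambda=\sum_km_k\omega_k$ the spin is $\frac12\sum_km_k\min(k,N-k)$. It equals $d/2$ if and only if $\lambda=\mu+\nu^*$ for partitions $\mu$ and $\nu$ with $|\mu|+|\nu|=d$, where $\nu^*$ is the weight dual to $\nu$. The module then occurs in the tensor product of $|\mu|$ copies of the natural module and $|\nu|$ copies of its dual.

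If $\sss$ has two simple summands, then its irreducible modules are tensor products, and their spins add up. The last assertion follows from Lemma~\ref{finiteimage}.
\end{proof}

For $d=0,1,2,3$ the numbers of these modules are $1,1,2,3$ if $n$ is even and $1,2,5,10$ if $n$ is odd.

\section{The classification}\label{sec:B}

\begin{proposition}\label{classF}
An irreducible fermionic module of spin at most $3/2$ is an $\sss$-module or one of the modules $L_k\otimes S$ with $1\le k\le\lfloor\frac n2\rfloor-3$, but not both.
\end{proposition}

\begin{proof}
By Theorem~\ref{fan}(a) and Proposition~\ref{simples}, the algebra $T$ has $\frac n2+1$ simple modules if $n$ is even and $\frac{n+5}{2}$ if $n$ is odd. By Remark~\ref{clifford} and Consequence~\ref{fermions} there are thus $\frac n2+1$, respectively $n+5$, irreducible fermionic modules of spin at most $3/2$.

Lemma~\ref{smodules} provides $4$, respectively $12$, of them, on which $F$ has finite image. Lemma~\ref{restrict} provides $\frac n2-3$, respectively $n-7$, of them, on which $F$ has infinite image. These numbers add up to the total.
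\end{proof}

\begin{proposition}\label{classB}
Every irreducible bosonic module of spin at most $1$ is an $\sss$-module.
\end{proposition}

\begin{proof}
Let $V$ be such a module and let $S$ be a spinor module. By Theorem~\ref{thmA} the module $V\otimes S$ has a finite-dimensional irreducible submodule $M$. Since
\[
\Hom_\kk(M\otimes S^*,V)\cong\Hom_\kk(M,V\otimes S)\ne0,
\]
the module $V$ is a quotient of $M\otimes S^*$. It therefore suffices to prove that $M$ is an $\sss$-module. Suppose that it is not. By Proposition~\ref{classF} one has $M\cong L_k\otimes S'$ with $1\le k\le\lfloor\frac n2\rfloor-3$ and a spinor module $S'$. In particular, $M$ has spin $3/2$.

\smallskip\noindent\textbf{Case I: $n=10$.}
Here $\sss\cong\so_{32}$ is simple and $\dim M\le1728$. The image $\mm$ of $\kk$ in $\End(M)$ is semisimple, as $M$ is irreducible and $\kk$ is perfect. If $\kk$ maps onto $\mm\oplus\sss$, then $M\otimes S^*$ is irreducible of spin $2$, and cannot have $V$ as a quotient.

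By Goursat's lemma, the map $\kk\to\sss$ must therefore factor through $\mm$. Thus $\mm\cong\sss\oplus\mm'$ and $M\cong M_1\otimes M_2$, where $M_1$ is a non-trivial irreducible $\sss$-module and $M_2$ is an irreducible $\mm'$-module. One has $\dim M_1\ge32$, whence $\dim M_2\le54$. Since $M$ is not an $\sss$-module, $M_2$ is neither trivial nor a spinor module. So its spin is at least $1$. By additivity of the spin it is exactly $1$, and $M_2$ is bosonic.

Now restrict $M_2$ to $\kk(E_8)\cong\so_{16}$. This Lie algebra has only one non-trivial irreducible module of dimension less than $120$. That module must be its $16$-dimensional spinor module, which is fermionic. Hence $\kk(E_8)$ annihilates $M_2$. By Remark~\ref{so3} the module $M_2$ is trivial, a contradiction.

\smallskip\noindent\textbf{Case II: $n>10$.}
We restrict all modules to $\kk(E_{10})$. By Case~I the composition factors of the finite-dimensional module $V$ factor through $\kk(E_{10})\to\so_{32}$. The restriction of $S$ is a sum of spinor modules. So all composition factors of $V\otimes S$, and hence of $M$, factor through $\so_{32}$. On the other hand, by Lemma~\ref{restrict} the module $M$ has a composition factor whose Temperley--Lieb part has level $1$ or $2$. This contradicts Proposition~\ref{classF} for $E_{10}$.
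\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
An irreducible integrable module is bosonic or fermionic. The list therefore follows from Propositions~\ref{classF} and \ref{classB} together with Lemma~\ref{smodules}. It has $7+(\frac n2-3)$ members if $n$ is even and $18+(n-7)$ members if $n$ is odd.

For $n=10$ the modules in (b) have dimensions $10\cdot32$ and $54\cdot32$. Those in (a) are the $\so_{32}$-modules with the highest weights
\[
\begin{array}{c|ccccccc}
\lambda&0&(1)&(1,1)&(2)&(1,1,1)&(3)&(2,1)\\\hline
\dim&1&32&496&527&4960&5952&10880
\end{array}
\]
For $n=11$ the modules in (b) have dimensions $11\cdot32$ and $65\cdot32$. Those in (a) are the $\sll_{32}$-modules with the highest weights
\[
\begin{array}{c|cccccccccc}
\lambda&0&\omega_1+\omega_{31}&\omega_1&\omega_2&2\omega_1&\omega_3&3\omega_1&\omega_1+\omega_2&\omega_2+\omega_{31}&2\omega_1+\omega_{31}\\\hline
\dim&1&1023&32&496&528&4960&5984&10912&15840&16864
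\end{array}
\]
and their duals. The two spinor modules are dual to one another, and hence so are the two modules $L_k\otimes S$ for each $k\in\{1,2\}$.
\end{proof}

\begin{remark}
The simple modules of $\TL(E_{10})$ have dimensions $1$, $10$, $54$, $155$, $186$ and $340$. The squares of these numbers add up to $177238$, whereas $\dim\TL(E_{10})=180438$ by \cite{Ste98}. So modules of spin at most $3/2$ need not be completely reducible, although the Temperley--Lieb algebra is semisimple for generic loop value \cite{Fan97}.
\end{remark}

\part{Applications}

\section{Modules that are not tensor-spinors}\label{sec:C}

In this section we isolate a property shared by all modules that can be built from the elementary representations, and we show that the modules of Theorem~\ref{thmC} do not have it. We write $\overline w$ for the image of $w\in F$ in $W$, and $W^+:=W\cap\SO(\hh)$.

\begin{definition}
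A finite-dimensional $\kk$-module $V$ is \Defn{tensorial} if there are a rational representation $\phi:\SO(\hh)\to\GL(V)$ and a subgroup $F_0\le F$ of finite index, with image in $W^+$, such that each $w\in F_0$ acts on $V$ as $\phi(\overline w)$.
\end{definition}

\begin{lemma}\label{closed}
Tensor products, duals and subquotients of tensorial modules are tensorial. The four elementary representations are tensorial.
\end{lemma}

\begin{proof}
A $\kk$-submodule is $F_0$-invariant and therefore, by Zariski density, invariant under $\phi(\SO(\hh))$. This implies the first assertion.

The elementary representations are defined on $\Sym^s\hh\otimes S$ by $X_i=\tau_i\otimes\Gamma_i$; see \cite[Section~3]{LK24}. For $s\le2$ one has $\tau_i=s_i-\frac12$. For $s=3$ the same holds except on one line in the $(-1)$-eigenspace of $s_i$, where the eigenvalue $-\frac32$ is replaced by $\frac52$. In all cases \eqref{ri} shows that $r_i$ acts as $s_i\otimes r_i$. Now apply Lemma~\ref{finiteimage}.
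\end{proof}

\begin{proposition}\label{dichotomy}
Let $L$ be a simple $T$-module and $S$ a spinor module such that $L\otimes S$ is tensorial. Then $W$ acts on $L$ with finite image, or $L$ has level at most $2$.
\end{proposition}

\begin{proof}
Denote the action of $W$ on $L$ by $\rho$ and assume that its image is infinite. By Lemma~\ref{finiteimage} we may suppose that $F_0$ is normal in $F$ and acts trivially on $S$. Then $w\in F_0$ acts as $\rho(\overline w)\otimes1$. By Zariski density we obtain a rational representation $\phi:\SO(\hh)\to\GL(L)$ that agrees with $\rho$ on a normal subgroup of finite index in $W$. Again by density,
\begin{equation}\label{normalize}
\rho(w)\phi(g)\rho(w)^{-1}=\phi(wgw^{-1})\qquad\text{for }w\in W,\ g\in\SO(\hh).
\end{equation}
The fixed space of $\phi$ is thus a $W$-submodule. It is proper, since $\rho(W)$ is infinite, and so it is zero. Moreover, by \eqref{normalize}, the formula $\psi(w):=\phi(w)^{-1}\rho(w)$ defines a homomorphism from $W^+$ to the centralizer of $\phi(\SO(\hh))$.

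Let $i\sim j$, let $P$ be the plane spanned by $\alpha_i$ and $\alpha_j$, and let $c:=s_is_j$. Identify $\SO(P)$ with $\CC^*$, so that $c$ becomes a primitive third root of unity $\zeta$. Let $L(m)$, $m\in\ZZ$, be the weight spaces of $\phi(\SO(P))$. By \eqref{normalize}, $\rho(s_i)$ interchanges $L(m)$ and $L(-m)$. If $m\ne0$ and $0\ne v\in L(m)$ were fixed by $\rho(c)$, then $v-\rho(s_i)v$ would span a sign module of $\langle s_i,s_j\rangle$. So Observation~\ref{sign} implies that
\begin{equation}\label{nofix}
\rho(c)\text{ has no non-zero fixed vector in }L(m)\text{ for }m\ne0.
\end{equation}

Suppose that $\psi(c)$ has an eigenvalue $\zeta^a$ with $a=\pm1$. The corresponding eigenspace is a non-trivial rational $\SO(\hh)$-module. Its restriction to a subgroup $\SO_3$ containing $\SO(P)$ is non-trivial and, hence, contains a vector of weight $-a$. This vector is fixed by $\rho(c)=\phi(c)\psi(c)$, contrary to \eqref{nofix}. As $\psi(c)^3=1$, we conclude that $\psi(c)=1$. The elements $s_is_j$, $i\sim j$, generate $W^+$, so that $\rho$ and $\phi$ agree on $W^+$. In view of \eqref{normalize}, $\phi$ extends to a rational representation of $\OO(\hh)=\SO(\hh)\rtimes\langle s_1\rangle$ whose restriction to $W$ is $\rho$.

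By \eqref{nofix} the weight $3$ of $\SO(P)$ does not occur in $L$. The determinant character of $\OO(P)$ does not occur either, because it restricts to the sign character of $\langle s_i,s_j\rangle$. All non-degenerate planes are conjugate under $\OO(\hh)$, and so both statements hold for each of them.

Finally, let $J$ be an independent set of size $3$ and let $U$ be the span of the $\alpha_j$, $j\in J$. The irreducible modules of $\OO(U)\cong\OO_3$ are the spaces $H_\ell$ of harmonic polynomials of degree $\ell$ and their twists $H_\ell\otimes\det$. With respect to a subgroup $\OO_2$, the module $H_\ell$ contains the trivial character and all weights from $-\ell$ to $\ell$. By the preceding paragraph, the restriction of $L$ to $\OO(U)$ is therefore a sum of copies of $H_0$, $H_1$ and $H_2$. No non-zero polynomial of degree at most $2$ is odd in each of three coordinates. Hence $e_JL=0$.
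\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The module $L_k$ has level $k\ge3$, and $W$ acts on it with infinite image by Lemma~\ref{restrict}. By Proposition~\ref{dichotomy} the module $L_k\otimes S$ is not tensorial. The claim follows from Lemma~\ref{closed}.
\end{proof}

\begin{consequence}
Let $n\ge10$. All irreducible $\kk(E_n)$-modules of spin at most $3/2$ are tensorial if and only if $n\le11$. In general, the number of those that are not tensorial is $\frac n2-5$ for even $n$ and $n-11$ for odd $n$.
\end{consequence}

\begin{proof}
By Lemmas~\ref{small} and \ref{closed}, the modules in Theorem~\ref{thmB}(a) and the modules $L_1\otimes S$ and $L_2\otimes S$ are tensorial. The others are not, by the proof of Theorem~\ref{thmC}.
\end{proof}

\begin{thebibliography}{GHKW17}

\bibitem[BdlH04]{BdlH} Y.~Benoist and P.~de la Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. \textbf{140} (2004), 1357--1366.

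\bibitem[Ber89]{Berman} S.~Berman, \emph{On generators and relations for certain involutory subalgebras of Kac--Moody Lie algebras}, Comm. Algebra \textbf{17} (1989), 3165--3185.

\bibitem[dBHP06]{dBHP} S.~de Buyl, M.~Henneaux and L.~Paulot, \emph{Extended $E_8$ invariance of $11$-dimensional supergravity}, J. High Energy Phys. (2006), no.~2, 056.

\bibitem[DH09]{DH} T.~Damour and C.~Hillmann, \emph{Fermionic Kac--Moody billiards and supergravity}, J. High Energy Phys. (2009), no.~8, 100.

\bibitem[DKN06]{DKN} T.~Damour, A.~Kleinschmidt and H.~Nicolai, \emph{Hidden symmetries and the fermionic sector of eleven-dimensional supergravity}, Phys. Lett. B \textbf{634} (2006), 319--324.

\bibitem[Fan96]{Fan96} C.~K. Fan, \emph{A Hecke algebra quotient and some combinatorial applications}, J. Algebraic Combin. \textbf{5} (1996), 175--189.

\bibitem[Fan97]{Fan97} C.~K. Fan, \emph{Structure of a Hecke algebra quotient}, J. Amer. Math. Soc. \textbf{10} (1997), 139--167.

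\bibitem[GHKW17]{GHKW} D.~Ghatei, M.~Horn, R.~K\"ohl and S.~Wei\ss, \emph{Spin covers of maximal compact subgroups of Kac--Moody groups and spin-extended Weyl groups}, J. Group Theory \textbf{20} (2017), 401--504.

\bibitem[Gra95]{Graham} J.~J. Graham, \emph{Modular representations of Hecke algebras and related algebras}, Ph.D. thesis, University of Sydney, 1995.

\bibitem[Gre07]{Green} R.~M. Green, \emph{On the Markov trace for Temperley--Lieb algebras of type $E_n$}, arXiv:0704.0283.

\bibitem[HKL15]{HKL} G.~Hainke, R.~K\"ohl and P.~Levy, \emph{Generalized spin representations}, with an appendix by M.~Horn and R.~K\"ohl, M\"unster J. Math. \textbf{8} (2015), 181--210.

\bibitem[KN13]{KN} A.~Kleinschmidt and H.~Nicolai, \emph{On higher spin realizations of $K(E_{10})$}, J. High Energy Phys. (2013), no.~8, 041.

\bibitem[KNV18]{KNV} A.~Kleinschmidt, H.~Nicolai and A.~Vigan\`o, \emph{On spinorial representations of involutory subalgebras of Kac--Moody algebras}, arXiv:1811.11659.

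\bibitem[LK18]{LK18} R.~Lautenbacher and R.~K\"ohl, \emph{Extending generalized spin representations}, J. Lie Theory \textbf{28} (2018); arXiv:1705.00118.

\bibitem[LK24]{LK24} R.~Lautenbacher and R.~K\"ohl, \emph{Higher spin representations of maximal compact subalgebras of simply-laced Kac--Moody-algebras}, arXiv:2409.07247.

\bibitem[Ste96]{Ste96} J.~R. Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. \textbf{5} (1996), 353--385.

\bibitem[Ste98]{Ste98} J.~R. Stembridge, \emph{The enumeration of fully commutative elements of Coxeter groups}, J. Algebraic Combin. \textbf{7} (1998), 291--320.

\bibitem[Wan07]{Wang} W.~Wang, \emph{Spin Hecke algebras of finite and affine types}, Adv. Math. \textbf{212} (2007), 723--748.

\end{thebibliography}

\end{document}
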